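\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newenvironment{stmt}[1]{\par\bigskip\noindent\textbf{#1.}\ \slshape}{\par\medskip}
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\title{Schubert presentation of the integral cohomology ring\\ of all flag manifolds $G/P$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give one formula, uniform in the Lie type, for the integral cohomology ring
of every flag manifold $G/P$, both ordinary and torus equivariant. For simple
$G$ we deduce that $H^{\ast}(G/P)$ has a minimal presentation by Schubert
classes, with as many relations as generators, and we determine the degrees of
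both for every $P$. For arbitrary $G$ we decide when such a presentation
exists. This extends the work of Duan and Zhao on the case $P=T$.

\begin{description}
\item \textsl{2020 Mathematics Subject Classification:} 14M15, 57T15.
\item \textsl{Key words:} flag manifolds, integral cohomology, principal nilpotent element.
\end{description}
\end{abstract}

\section{Introduction}

Let $G$ be a compact connected Lie group, $T$ a maximal torus, and $P\supseteq T$
the centralizer of a one parameter subgroup. The flag manifold $G/P$ is a
product of flag manifolds of $1$--connected simple groups. Except in
Corollary 6.3 we therefore take $G$ to be $1$--connected and simple, of rank
$n$. Up to conjugation $P=P_{I}$ is then specified by a nonempty set
$I\subseteq\{1,\cdots,n\}$: its Dynkin diagram is that of $G$ with the vertices
in $I$ removed. Cohomology has integer coefficients, and a class in $H^{2d}$ is
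said to have \textsl{degree} $d$.

The Schubert classes are an additive basis of $H^{\ast}(G/P)$ \cite{BGG}, and
Borel's theorem \cite{B} describes the ring by Weyl invariants once the torsion
primes are inverted. Over $\Z$, Duan and Zhao \cite{DZ2} ask for a description
of the following kind.

\head{Definition 1.1} An isomorphism
$H^{\ast}(G/P)=\Z[y_{1},\cdots,y_{k}]/\langle g_{1},\cdots,g_{m}\rangle$ is a
\textsl{Schubert presentation} if the $y_{j}$ are Schubert classes, and no
presentation of this graded ring by homogeneous elements has fewer generators
or fewer relations.\done

The main result of \cite{DZ2} is a Schubert presentation of $H^{\ast}(G/T)$. It
is obtained one group at a time, with machine computation for the exceptional
ones. We treat all $P$, starting from a formula that makes no reference to the
classification.

Let $\Phi^{+}$ be the set of positive roots, with simple roots
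$\alpha_{1},\cdots,\alpha_{n}$ numbered as in \cite[p.58]{H}. Let
$\Phi_{P}^{+}$ be the set of positive roots of $P$, and put
$\Psi=\Phi^{+}\setminus\Phi_{P}^{+}$. Write $\mathfrak{g}$ for the Chevalley
$\Z$--form of the complexified Lie algebra of $G$, with Chevalley generators
$e_{i},f_{i},h_{i}$, and write $f_{\beta}$ for the Chevalley basis vector of
weight $-\beta$. Let $S=H_{T}^{\ast}(pt)=\Z[\omega_{1},\cdots,\omega_{n}]$ be
the polynomial ring in the fundamental weights. Take a variable $x_{\beta}$ of
degree $\hgt\beta$, the height of $\beta$, for each $\beta\in\Psi$. Fix any
order on $\Psi$ and set
\[
e=\sum_{i}e_{i},\qquad h=\sum_{i}\omega_{i}h_{i},\qquad
u=\prod_{\beta\in\Psi}\exp(x_{\beta}f_{\beta}).
\]
For $\beta\in\Psi$ define polynomials with integer coefficients, homogeneous of
degree $\hgt\beta+1$, by
\begin{equation}
R_{\beta}=\text{the coefficient of }f_{\beta}\text{ in }\Ad(u)^{-1}(e-h),\qquad
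r_{\beta}=R_{\beta}\mid_{\omega_{1}=\cdots=\omega_{n}=0}.\tag{1.1}
\end{equation}

\begin{stmt}{Theorem 1.2}
For every flag manifold $G/P$ there are isomorphisms of graded rings
\begin{equation}
H^{\ast}(G/P)=\Z[x_{\beta}]_{\beta\in\Psi}/\langle r_{\beta}\rangle_{\beta\in\Psi},\qquad
H_{T}^{\ast}(G/P)=S[x_{\beta}]_{\beta\in\Psi}/\langle R_{\beta}\rangle_{\beta\in\Psi}.\tag{1.2}
\end{equation}
\end{stmt}

The equations $r_{\beta}=0$ define the zero scheme of the vector field $e$ on
$G/P$. With complex coefficients (1.2) is due to Akyildiz--Carrell \cite{AC}
and, equivariantly, to Brion--Carrell \cite{BC} and Hausel--Rychlewicz
\cite{HR}. What is new is that it holds over $\Z$, with no prime excluded.

Let $Q^{d}(G/P)$ be the quotient of $H^{2d}(G/P)$ by the decomposable elements.
The group $Q^{1}(G/P)$ is free on the $|I|$ Schubert classes of degree $1$. For
$d\geq2$ let $a_{d}(G)$ and $a_{d}(P)$ be the numbers of basic Weyl invariants
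of degree $d$ of $G$ and of $P$. The linear terms of the $r_{\beta}$ present
$Q^{d}(G/P)$ by a small matrix attached to the root poset. This leads to our
second result.

\begin{stmt}{Theorem 1.3}
Every flag manifold of a simple Lie group has a Schubert presentation
\begin{equation}
H^{\ast}(G/P)=\Z[y_{1},\cdots,y_{k}]/\langle g_{1},\cdots,g_{k}\rangle\tag{1.3}
\end{equation}
with equally many generators and relations. For each $d\geq2$:

i) $Q^{d}(G/P)$ is the group listed in Theorems 5.1 and 5.2. It has the form
$\Z^{r}$ or $\Z^{r}\oplus\Z_{p}$ with $p\in\{2,3,5\}$, and the $y_{j}$ of
degree $d$ consist of one generator for each cyclic summand;

ii) the number of $g_{j}$ of degree $d$, minus the number of $y_{j}$ of degree
$d$, is $a_{d}(G)-a_{d}(P)$;

iii) if $y_{j}$ generates a summand $\Z_{p}$ then one relation has linear part
$p\cdot y_{j}$; the remaining relations have no linear part.

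\noindent Moreover, (1.3) lifts to a presentation of the $S$--algebra
$H_{T}^{\ast}(G/P)$ by $k$ equivariant Schubert classes and $k$ relations.
\end{stmt}

The existence of a Schubert presentation for every $G/P$ is asserted in
\cite[Theorem 4.8]{DZ3}, with no determination of the numbers or degrees. The
argument there selects a basis of $\bigoplus Q^{d}(G/P)$ from among the
Schubert classes. This step needs proof, because a spanning set of an abelian
group need not contain a spanning set of least size. In fact the assertion,
read as in Definition 1.1, fails for some non--simple $G$. Corollary 6.3 says
exactly when.

Section 2 constructs the classes $x_{\beta}$, and Section 3 proves Theorem 1.2.
Section 4 reduces the study of generators to the root poset, and Section 5
computes the groups $Q^{d}(G/P)$. Section 6 contains the proof of Theorem 1.3,
applications, and further comments on earlier work.

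\section{Equivariant cohomology of flag manifolds}

Let $W$ and $W_{P}$ be the Weyl groups of $G$ and $P$, let $\sigma_{i}$ be the
simple reflections, and let $K$ be the fraction field of $S$. Define
$K$--linear operators on the ring $\Map(W,K)$ of functions by
\[
(\partial_{i}\varphi)(w)=\frac{\varphi(w\sigma_{i})-\varphi(w)}{w\alpha_{i}}.
\]
We use the following description, due to Kostant--Kumar and Arabia.

\begin{stmt}{Theorem 2.1 (see \cite[Chapter XI]{Ku}, \cite{Kaj})}
Restriction to the fixed points embeds $H_{T}^{\ast}(G/T)$ in $\Map(W,S)$ as
the free $S$--module on the equivariant Schubert classes $\xi_{w}$, $w\in W$.
With the appropriate sign in the identification of $H^{2}(BT)$ with the weight
lattice:

i) $\xi_{1}=1$, $\xi_{w}(w)\neq0$, and $\xi_{w}(v)=0$ unless $w\leq v$;

ii) $\partial_{i}\xi_{w}=\xi_{w\sigma_{i}}$ if $w\sigma_{i}<w$, and
$\partial_{i}\xi_{w}=0$ otherwise;

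iii) $H_{T}^{\ast}(G/P)$ is the subring of classes constant on the cosets
$wW_{P}$, and has as a basis the $\xi_{w}$ with $w$ minimal in $wW_{P}$;

iv) $H^{\ast}(G/P)=H_{T}^{\ast}(G/P)/\langle\omega_{1},\cdots,\omega_{n}\rangle$,
and $\xi_{w}$ reduces to the Schubert class $s_{w}$.
\end{stmt}

By i) each $\varphi\in\Map(W,K)$ is uniquely a sum $\sum c_{w}\xi_{w}$ with
$c_{w}\in K$. By i) and ii), for a reduced word
$w=\sigma_{i_{1}}\cdots\sigma_{i_{l}}$,
\begin{equation}
c_{w}=(\partial_{i_{1}}\circ\cdots\circ\partial_{i_{l}}\varphi)(1).\tag{2.1}
\end{equation}
In particular $c_{w}$ is a linear combination of the values $\varphi(v)$ with
$v\leq w$.

Let $\mathbf{G}$ be the simply connected Chevalley group scheme over $\Z$ with
Lie algebra $\mathfrak{g}$. Let $\mathbf{B}\subseteq\mathbf{P}$ be the standard
Borel subgroup and the parabolic subgroup with
$G/P=\mathbf{G}(\mathbb{C})/\mathbf{P}(\mathbb{C})$. The Lie algebra
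$\mathfrak{p}$ of $\mathbf{P}$ is spanned by the Chevalley basis vectors other
than the $f_{\beta}$, $\beta\in\Psi$. Let $U$, $U_{\Psi}$ and $U_{P}$ be the
products of the root subgroups $\exp(tf_{\beta})$ for $\beta$ in $\Phi^{+}$,
$\Psi$ and $\Phi_{P}^{+}$, respectively.

Multiplication $U_{\Psi}\times U_{P}\rightarrow U$ is an isomorphism of
schemes. It identifies $S[x]:=S[x_{\beta}]_{\beta\in\Psi}$ with the ring of
right $U_{P}$--invariant functions in $S[U]=S\otimes\Z[U]$. Conjugation by the
torus grades $\Z[U]$ by the root lattice, with $x_{\beta}$ of weight $\beta$.
If $F\in\Z[U]$ has weight $\lambda$, then
\begin{equation}
F\bigl(\exp(t_{1}f_{i_{1}})\cdots\exp(t_{l}f_{i_{l}})\bigr)\in
\operatorname{span}_{\Z}\Bigl\{t_{1}^{k_{1}}\cdots t_{l}^{k_{l}}\ \Big|\
\sum k_{j}\alpha_{i_{j}}=\lambda\Bigr\}.\tag{2.2}
\end{equation}

For a word $w=\sigma_{i_{1}}\cdots\sigma_{i_{l}}$, reduced or not, put
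\[
u_{w}=\exp(\theta_{1}f_{i_{1}})\cdots\exp(\theta_{l}f_{i_{l}})\in U(S),\qquad
\theta_{j}=\sigma_{i_{1}}\cdots\sigma_{i_{j-1}}\alpha_{i_{j}}\in S.
\]
This product has the same shape as the one behind Billey's formula \cite{Bi}.

\begin{stmt}{Lemma 2.2}
The element $u_{w}$ depends only on $w$. With $h^{w}=\sum_{i}(w\omega_{i})h_{i}$
one has
\begin{equation}
\Ad(u_{w})^{-1}(e-h)=e-h^{w},\qquad
u_{w\sigma_{i}}=u_{w}\exp((w\alpha_{i})f_{i}).\tag{2.3}
\end{equation}
\end{stmt}

\head{Proof} Since $\alpha_{i}(h^{w})=w\alpha_{i}$ and $[f_{i},e_{j}]=0$ for
$j\neq i$, we have
\[
\Ad(\exp(cf_{i}))^{-1}(e-h^{w})=e-(h^{w}-ch_{i})+c(w\alpha_{i}-c)f_{i}.
\]
For $c=w\alpha_{i}$ this equals $e-h^{w\sigma_{i}}$, so the first formula holds
for every word. No root vanishes on $h$. Hence over $K$ the element $e-h$ is
regular semisimple, and its centralizer contains no unipotent element other
than $1$. The first formula therefore determines $u_{w}\in U(K)$. The second is
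now clear.\done

Let $\zeta_{i}\in\Z[U]$ be the homomorphism from $U$ to the additive group with
$\zeta_{i}(\exp(tf_{j}))=\delta_{ij}t$. For $i\in I$ it equals
$\pm x_{\alpha_{i}}$. By (2.3) and induction,
\begin{equation}
\zeta_{i}(u_{w})=\omega_{i}-w\omega_{i}.\tag{2.4}
\end{equation}
Define an $S$--algebra map
\[
\psi:S[U]\rightarrow\Map(W,S),\qquad\psi(F)(w)=F(u_{w}).
\]
It preserves degrees by (2.2).

\begin{stmt}{Lemma 2.3}
The map $\psi$ carries $S[x]$ into $H_{T}^{\ast}(G/P)$, and $\psi(R_{\beta})=0$
for $\beta\in\Psi$.
\end{stmt}

\head{Proof} Put
$A_{i}=\alpha_{i}-\sum_{j}\langle\alpha_{i},\alpha_{j}^{\vee}\rangle\zeta_{j}\in S[U]$.
By (2.4), $A_{i}(u_{w})=w\alpha_{i}$. For $F\in S[U]$ write
$F(v\exp(tf_{i}))-F(v)=tF^{\prime}(v,t)$ with $F^{\prime}\in S[U][t]$, and set
\begin{equation}
(D_{i}F)(v)=F^{\prime}(v,A_{i}(v)).\tag{2.5}
\end{equation}
Then $D_{i}F\in S[U]$, and $\psi(D_{i}F)=\partial_{i}\psi(F)$ by (2.3). By (2.1)
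the coefficient of $\xi_{w}$ in $\psi(F)$ is
$(D_{i_{1}}\cdots D_{i_{l}}F)(1)$, which lies in $S$. Thus
$\psi(F)\in H_{T}^{\ast}(G/T)$. If $F$ is right $U_{P}$--invariant, then
$\psi(F)$ is constant on the cosets $wW_{P}$ by (2.3).

Finally, write $u_{w}=u^{\prime}u^{\prime\prime}$ with
$u^{\prime}\in U_{\Psi}(S)$ and $u^{\prime\prime}\in U_{P}(S)$. Then
$\Ad(u^{\prime})^{-1}(e-h)=\Ad(u^{\prime\prime})(e-h^{w})$ belongs to
$\mathfrak{p}\otimes S$. That is, $R_{\beta}(u_{w})=0$.\done

\section{The ring $H^{\ast}(G/P)$ in terms of roots}

Set $\mathcal{R}_{T}=S[x]/\langle R_{\beta}\rangle$,
$\mathcal{R}=\Z[x]/\langle r_{\beta}\rangle$ and $N=|\Psi|=\dim_{\mathbb{C}}G/P$.
By Lemma 2.3 we have graded ring maps
\[
\psi:\mathcal{R}_{T}\rightarrow H_{T}^{\ast}(G/P),\qquad
\overline{\psi}:\mathcal{R}\rightarrow H^{\ast}(G/P).
\]
Write $\Phi_{d}$, $\Phi_{P,d}$, $\Psi_{d}$ for the sets of roots of height $d$
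in $\Phi^{+}$, $\Phi_{P}^{+}$, $\Psi$. Kostant's theorem \cite{Ko} states that
$a_{d}(G)=|\Phi_{d-1}|-|\Phi_{d}|$ for $d\geq2$, and likewise for $P$. Since the
order of a Weyl group is the product of its degrees, we get
\begin{equation}
|\Psi_{d}|-|\Psi_{d-1}|=a_{d}(P)-a_{d}(G),\qquad
\prod_{\beta\in\Psi}\frac{\hgt\beta+1}{\hgt\beta}=|W/W_{P}|.\tag{3.1}
\end{equation}

\begin{stmt}{Lemma 3.1}
For every field $\mathbb{F}$ the algebra $\mathcal{R}\otimes\mathbb{F}$ is an
Artinian complete intersection with Hilbert series
$\prod_{\beta\in\Psi}(1-t^{\hgt\beta+1})/(1-t^{\hgt\beta})$. Its dimension is
$|W/W_{P}|$, and its socle is its one dimensional part of degree $N$.
\end{stmt}

\head{Proof} We may take $\mathbb{F}$ algebraically closed. A common zero of
the $r_{\beta}$ is an element $u\in U_{\Psi}(\mathbb{F})$ with
$\Ad(u)^{-1}e\in\mathfrak{p}\otimes\mathbb{F}$. By the Bruhat decomposition
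$u=b\dot{w}q$, where $b\in\mathbf{B}(\mathbb{F})$ is unipotent,
$q\in\mathbf{P}(\mathbb{F})$, and $w$ is minimal in $wW_{P}$. Then
$\Ad(\dot{w})^{-1}\Ad(b)^{-1}e\in\mathfrak{p}\otimes\mathbb{F}$, and each
$e_{i}$ occurs in $\Ad(b)^{-1}e$ with coefficient $1$. So no $w^{-1}\alpha_{i}$
lies in $-\Psi$. By the minimality of $w$ none lies in $-\Phi_{P}^{+}$ either.
Hence $w=1$, and $u\in U_{\Psi}\cap\mathbf{P}=\{1\}$.

Thus the $N$ homogeneous polynomials $r_{\beta}$ in $N$ variables vanish
together only at the origin, and form a regular sequence. This gives the
Hilbert series, a polynomial of degree $N$ whose value at $1$ is given by
(3.1). The algebra is Gorenstein, so its socle is its top degree part.\done

Since $R_{\beta}$ vanishes at $x=0$, we can write
$R_{\beta}=\sum_{\gamma\in\Psi}c_{\beta\gamma}x_{\gamma}$ with
$c_{\beta\gamma}\in S[x]$ homogeneous of degree $\hgt\beta+1-\hgt\gamma$. As is
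customary for complete intersections, consider the determinant
$\Delta=\det(c_{\beta\gamma})$. It has degree $N$.

\begin{stmt}{Lemma 3.2}
The class $\overline{\psi}(\Delta)$ generates $H^{2N}(G/P)=\Z$.
\end{stmt}

\head{Proof} If $w\notin W_{P}$, then $w\omega_{i}\neq\omega_{i}$ for some
$i\in I$. So the vector $(x_{\gamma}(u_{w}))_{\gamma\in\Psi}$ is nonzero by
(2.4). By Lemma 2.3 it is killed by the matrix $(c_{\beta\gamma}(u_{w}))$, and
$\Delta(u_{w})=0$.

If $w\in W_{P}$, all $x_{\gamma}(u_{w})$ vanish, and $\Delta(u_{w})$ is the
Jacobian of the $R_{\beta}$ at $x=0$. With $X=\sum x_{\gamma}f_{\gamma}$,
\begin{equation}
\Ad(u)^{-1}(e-h)\equiv e-h+[e,X]+\sum_{\gamma\in\Psi}\gamma\,x_{\gamma}f_{\gamma}
\mod\langle x\rangle^{2}.\tag{3.2}
\end{equation}
The Jacobian matrix is thus triangular with respect to height, with determinant
$\prod_{\beta\in\Psi}\beta$.

Up to one sign, these are the restrictions to the fixed points of the
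equivariant fundamental class of the base point of $G/P$. So $\psi(\Delta)$ is
that class up to sign.\done

\head{Proof of Theorem 1.2} Let $\mathbb{F}$ be any field. By Lemma 3.2 the map
$\overline{\psi}\otimes\mathbb{F}$ is nonzero on the socle of
$\mathcal{R}\otimes\mathbb{F}$. Every nonzero ideal contains the socle, so this
map is injective. It is bijective, since both sides have dimension $|W/W_{P}|$.

Each graded piece of $\mathcal{R}$ is a finitely generated abelian group. It is
free, because the Hilbert series in Lemma 3.1 is independent of $\mathbb{F}$.
Being bijective modulo every prime, $\overline{\psi}$ is an isomorphism.

Lift a homogeneous $\Z$--basis of $\mathcal{R}$ to $\mathcal{R}_{T}$. By
induction on the degree the lifts span $\mathcal{R}_{T}$ over $S$. By Theorem
2.1 their images form an $S$--basis of $H_{T}^{\ast}(G/P)$. Hence $\psi$ is an
isomorphism too.\done

\section{Computing with roots}

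From now on $x_{\beta}$ also denotes the class $\overline{\psi}(x_{\beta})$ and
its image in $Q^{d}(G/P)$. A root $\beta$ \textsl{covers} a root $\gamma$ if
$\beta-\gamma$ is simple. For $\gamma\in\Phi^{+}$ put
\[
\mu_{i}(\gamma)=\max\{k\geq0\mid\gamma+k\alpha_{i}\text{ is a root}\}.
\]
If $\gamma+\alpha_{i}$ is a root this number is $1$ in the simply laced types.
In types $B$, $C$, $F$ it is $2$ when $\gamma$ is long and $\alpha_{i}$ is
short, and $1$ otherwise. By a result of Lusztig (see \cite{Ge}) the signs of
the $f_{\beta}$ can be chosen so that
$[e_{i},f_{\gamma+\alpha_{i}}]=\mu_{i}(\gamma)f_{\gamma}$ whenever $\gamma$ and
$\gamma+\alpha_{i}$ are positive roots. We make this choice; it has
$f_{\alpha_{i}}=\pm f_{i}$. Theorem 1.2 and formula (3.2) give

\begin{stmt}{Lemma 4.1}
The group $Q^{d}(G/P)$ has the generators $x_{\beta}$, $\beta\in\Psi_{d}$, and
the defining relations
\begin{equation}
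\rho_{\gamma}=\sum_{i}\mu_{i}(\gamma)\,x_{\gamma+\alpha_{i}}=0,\qquad
\gamma\in\Psi_{d-1}.\tag{4.1}
\end{equation}
\end{stmt}

To pass from the $x_{\beta}$ to Schubert classes, call $\beta\in\Psi$
\textsl{admissible} if either

a) $\beta$ is a sum of distinct simple roots; or

b) $G$ is simply laced, and some $\alpha_{i}$ with $i\in I$ has coefficient $1$
in $\beta$.

\begin{stmt}{Lemma 4.2}
If $\beta\in\Psi_{d}$ is admissible, then in $Q^{d}(G/P)$ the element
$x_{\beta}$ is an integer multiple of a single Schubert class.
\end{stmt}

\head{Proof} In both cases choose $i\in I$ such that $\alpha_{i}$ has
coefficient $1$ in $\beta$. Let $F\in\Z[U]$ be the coordinate $x_{\beta}$
belonging to the larger subgroup $P^{\prime}=P_{\{i\}}$. It is right
$U_{P}$--invariant, has weight $\beta$, and satisfies $F(\exp(tf_{\beta}))=t$.
So $F$ lies in $\Z[x]$ and equals $x_{\beta}$ modulo decomposables. By Lemma
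2.3, applied to $P^{\prime}$,
\[
\overline{\psi}(F)=\sum c_{w}s_{w},\qquad
w\text{ minimal in }wW_{P^{\prime}},\quad l(w)=d.
\]
Suppose $c_{w}\neq0$. By (2.1), $F(u_{v})\neq0$ for some $v\leq w$. We show that
this determines $w$.

In case a), by (2.2) each of the $d$ simple reflections in the support of
$\beta$ occurs in a reduced word for $v$, and hence in one for $w$. So $w$ is
the product of these reflections, each taken once. Such products correspond to
the orientations of the support, which is a tree. Since $\sigma_{i}$ is the
only right descent of $w$, the vertex $i$ is the only sink. There is just one
such orientation.

In case b) normalize the roots to have square length $2$. The reflection in
$\beta$ takes $\omega_{i}$ to $\omega_{i}-\beta$, so
$\omega_{i}-\beta=w^{\prime}\omega_{i}$ with $w^{\prime}$ minimal in
$w^{\prime}W_{P^{\prime}}$. Consider the Pl\"{u}cker coordinate on
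$G/P^{\prime}$ attached to this extremal weight of the $i^{th}$ fundamental
representation. On the big cell it is a nonzero function of weight $\beta$. The
weight of every coordinate of that cell involves $\alpha_{i}$, so this function
is a scalar multiple of $F$. The Pl\"{u}cker coordinate vanishes on the closure
of $\mathbf{B}v\mathbf{B}$ unless $w^{\prime}\leq v$ \cite[\S2]{BGG}. Computing
$u_{v}$ from a reduced word shows that it lies in this closure. Hence
$w^{\prime}\leq v\leq w$, and it suffices to prove $l(w^{\prime})=d$.

Apply the letters of a reduced word
$w^{\prime}=\sigma_{j_{l}}\cdots\sigma_{j_{1}}$ to $\omega_{i}$ in turn. The
$k^{th}$ step subtracts $n_{k}\alpha_{j_{k}}$ with $n_{k}\geq1$, and
$\sum n_{k}=d$. Here $n_{k}=-(\omega_{i}-\beta,\alpha)$ for the positive root
$\alpha=\sigma_{j_{l}}\cdots\sigma_{j_{k+1}}\alpha_{j_{k}}$. But
$(\omega_{i}-\beta,\alpha)\geq-1$ for every positive root $\alpha$: the value
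is $-1$ for $\alpha=\beta$, and otherwise $(\beta,\alpha)\leq1$. So all
$n_{k}=1$ and $l=d$.\done

Two further lemmas help to solve (4.1). The first is the device known in graph
theory as zero forcing \cite{AIM}. A subset $C\subseteq\Phi_{d-1}$
\textsl{propagates} if it can be enlarged to $\Phi_{d-1}$ by repeating the
following step:
\begin{quote}
adjoin $\gamma$, provided that there is a root $\beta=\gamma+\alpha_{i}$ with
$\mu_{i}(\gamma)=1$ such that all other roots covered by $\beta$ are already in
the set.
\end{quote}
We say that the step \textsl{uses} $\beta$. Any set containing a propagating
set propagates.

\begin{stmt}{Lemma 4.3}
Let $d\geq2$. If $\Phi_{P,d-1}$ propagates, then $Q^{d}(G/P)$ is free of rank
$a_{d}(P)-a_{d}(G)$. A basis consists of the $x_{\beta}$, $\beta\in\Psi_{d}$,
such that $\beta$ is not used.
\end{stmt}

\head{Proof} Let the $j^{th}$ step adjoin $\gamma_{j}$ and use $\beta_{j}$. The
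$\gamma_{j}$ exhaust $\Psi_{d-1}$, and $\beta_{j}\in\Psi_{d}$. The coefficient
of $x_{\beta_{j}}$ in $\rho_{\gamma_{l}}$ is $1$ for $l=j$ and $0$ for $l>j$. So
the relations eliminate exactly the $x_{\beta_{j}}$. The rank is given by
(3.1).\done

\begin{stmt}{Lemma 4.4}
If $d\geq2$ and $a_{d}(P)=0$, there is an exact sequence
\[
0\rightarrow Q^{d}(G/P)\rightarrow Q^{d}(G/T)\rightarrow Q^{d}(P/T)\rightarrow0.
\]
\end{stmt}

\head{Proof} View (4.1) as a map $\Z^{\Psi_{d-1}}\rightarrow\Z^{\Psi_{d}}$. It
is a subcomplex of the corresponding map for $G/T$, and the quotient is the map
for $P/T$. The cokernel $Q^{d}(P/T)$ of the last map is finite, as
$H^{\ast}(P/T;\mathbb{Q})$ is generated in degree $1$ \cite{B}. Its kernel is
therefore free of rank $a_{d}(P)=0$. Apply the snake lemma.\done

\section{The groups $Q^{d}(G/P)$ for simple Lie groups}

Throughout this section $d\geq2$ and $Q^{d}=Q^{d}(G/P)$. We say that $Q^{d}$ has
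an \textsl{admissible basis} if it is the direct sum of cyclic groups generated
by elements $x_{\beta}$ with $\beta$ admissible.

For a classical group write $I=\{i_{1}<\cdots<i_{q}\}$ and $i_{0}=0$. In type
$D_{n}$, $n\geq4$, we may assume by symmetry that $n-1\in I$ implies $n\in I$;
if both belong to $I$ we leave $n$ out of the list $i_{1},\cdots,i_{q}$. Put
\[
b_{j}=i_{j}-i_{j-1}\quad(1\leq j\leq q),\qquad m=n-i_{q},
\]
and in type $A_{n}$ put also $b_{q+1}=n+1-i_{q}$. These $b_{j}$ are the sizes of
the unitary blocks of $P$. Let $t$ be the number of $j$ with $b_{j}\geq d$. Set
$\eta=1$ if $d$ is even and $d>2m$ (types $B_{n}$, $C_{n}$), or $d$ is even and
$d\geq2m$ (type $D_{n}$). Otherwise set $\eta=0$.

\begin{stmt}{Theorem 5.1}
For the classical groups $Q^{d}$ is given by Table 1. If it is infinite it has
an admissible basis.
\end{stmt}

\begin{center}
{\small
\begin{tabular}{l|l|l}
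\hline\hline
type & $t\geq1$ & $t=0$\\ \hline
$A_{n}$ & $\Z^{t-1}$ & $0$\\
$B_{n}$ & $\Z^{t-\eta}$ & $\Z_{2}$ if $\eta=0$ and $m<d\leq n$; otherwise $0$\\
$C_{n}$ & $\Z^{t-\eta}\oplus(\Z_{2})^{\eta}$ & $0$\\
$D_{n}$, $d<n$, $d\neq m$ & $\Z^{t-\eta}$ & $\Z_{2}$ if $\eta=0$ and $m<d$; otherwise $0$\\
$D_{n}$, $d=m$ & $\Z^{t+1}$ & $\Z$\\
$D_{n}$, $d\geq n$ & $0$ & $0$\\ \hline\hline
\end{tabular}

\smallskip Table 1. The groups $Q^{d}(G/P)$ in the classical types.}
\end{center}

\head{Proof} \textsl{Types $A_{n}$, $B_{n}$, $C_{n}$.} Extend the usual
coordinates by $\varepsilon_{2n+1-j}=-\varepsilon_{j}$ in type $C_{n}$, and by
$\varepsilon_{n+1}=0$, $\varepsilon_{2n+2-j}=-\varepsilon_{j}$ in type $B_{n}$.
Put
\[
\gamma_{a}=\varepsilon_{a}-\varepsilon_{a+d-1},\qquad
\beta_{a}=\varepsilon_{a}-\varepsilon_{a+d},\qquad
x_{a}=x_{\beta_{a}},\qquad\rho_{a}=\rho_{\gamma_{a}}.
\]
Then $\Phi_{d-1}=\{\gamma_{1},\cdots,\gamma_{M}\}$, where $M=n+2-d$ in type
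$A_{n}$ and $M=\lfloor n+1-d/2\rfloor$ otherwise. We may assume $M\geq1$. The set
$\Phi_{d}$ is $\{\beta_{1},\cdots,\beta_{M}\}$, except that $\beta_{M}$ is absent
in type $A_{n}$ and for even $d$. Put $x_{0}=0$, and put $x_{M}=0$ when
$\beta_{M}$ is absent. Then $\rho_{a}=x_{a-1}+x_{a}$, with two exceptions:
\[
\rho_{M}=2x_{M-1}\quad(C_{n},\ d\text{ even}),\qquad
\rho_{c}=x_{c-1}+2x_{c}\quad(B_{n},\ c=n+1-d\geq1).
\]

Let $\Lambda=\{a\mid\gamma_{a}\notin\Psi,\ \beta_{a}\in\Psi\}$. For
$a\in\Lambda$ the simple root $\beta_{a}-\gamma_{a}$ is outside the support of
$\gamma_{a}$. Hence $\beta_{a}=\alpha_{a}+\cdots+\alpha_{a+d-1}$, where only the
last index is in $I$. So $\beta_{a}$ is admissible, and $\Lambda$ corresponds to
the $j\leq q$ with $b_{j}\geq d$. Put $x_{\ast}=x_{\max\Lambda}$, or
$x_{\ast}=0$ if $\Lambda$ is empty.

Whenever $\gamma_{a}\in\Psi$, $\beta_{a}$ is present and
$\rho_{a}=x_{a-1}+x_{a}$, use this relation to eliminate $x_{a}$. There remain
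the generators $x_{a}$, $a\in\Lambda$. In type $B_{n}$ with $\gamma_{c}\in\Psi$
there also remain $x_{c}$ and $\rho_{c}$. Finally $\rho_{M}$ remains if
$\beta_{M}$ is absent and $\gamma_{M}\in\Psi$. This means $b_{q+1}<d$ in type
$A_{n}$, and $\eta=1$ in the other two types. To rewrite the remaining
relations, note that $\gamma_{a+1}\in\Psi$ implies $\beta_{a}\in\Psi$, so that
$a\in\Lambda$ or $\gamma_{a}\in\Psi$.

In type $A_{n}$ the relation $\rho_{M}$ becomes $x_{\ast}=0$, and in type
$C_{n}$ it becomes $2x_{\ast}=0$. This settles these two types.

In type $B_{n}$ no generator remains if $d>n$. Let $d\leq n$; then $\rho_{M}$,
if it remains, becomes $x_{c}=0$. If $\gamma_{c}\notin\Psi$, then either
$d\leq m$ and $\eta=0$, or $c\in\Lambda$. In both cases $Q^{d}=\Z^{t-\eta}$. If
$\gamma_{c}\in\Psi$, then $m<d$ and $\rho_{c}$ becomes $x_{\ast}=\pm2x_{c}$.
This eliminates $x_{\ast}$ if $t\geq1$, and reads $2x_{c}=0$ if $t=0$. Since
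$\beta_{c}=\alpha_{c}+\cdots+\alpha_{n}$ is admissible, the claim follows.

\smallskip
\textsl{Type $D_{n}$, $d=2$.} The Dynkin diagram is connected, so every nonempty
set of simple roots propagates. For $P\neq T$ Lemma 4.3 gives an admissible
basis and $Q^{2}=\Z^{a_{2}(P)-1}$. Here $a_{2}(P)$ is $t$, $t+2$ or $t+1$
according as $m\leq1$, $m=2$ or $m\geq3$. The group $Q^{2}(G/T)$ is a quotient
of the group obtained when $P$ has one simple root, so it vanishes.

\smallskip
\textsl{Type $D_{n}$, $d\geq3$.} Use the notation above with
$\varepsilon_{2n-j}=-\varepsilon_{j}$ for $j<n$, with $M=\lfloor n-d/2\rfloor$,
and with $c=n-d$. Again $\beta_{M}$ is absent for even $d$. The roots
$\beta_{c}$ and $\gamma_{c+1}$ are now replaced by the pairs
$\beta^{\pm}=\varepsilon_{c}\mp\varepsilon_{n}$ and
$\gamma^{\pm}=\varepsilon_{c+1}\mp\varepsilon_{n}$. With
$x^{\pm}=x_{\beta^{\pm}}$ and $z=x_{c+1}$ the exceptional relations are
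\[
\rho_{c}=x_{c-1}+x^{+}+x^{-},\qquad\rho^{\pm}=x^{\pm}+z.
\]
The roots $\beta^{\pm}$ and $\beta_{c+1}=\alpha_{c+1}+\cdots+\alpha_{n}$ are
admissible. For $a>c+1$ the roots $\gamma_{a}$ and $\beta_{a}$ have the same
support, so $x_{a}$ can be eliminated. Thus $Q^{d}=0$ for $d>n$. For $d=n$ only
$z$ is left, and one of $\gamma^{\pm}$ lies in $\Psi$ and gives $z=0$.

Let $d<n$. The relation $\rho_{M}$ gives $z=0$ if $\eta=1$. Define $\Lambda$ and
$x_{\ast}$ using only the indices $a<c$, and eliminate as before. There are four
cases.

i) $d<m$. None of $\beta^{\pm},\beta_{c+1}$ is in $\Psi$, and $Q^{d}$ is free on
the $t$ elements $x_{a}$, $a\in\Lambda$.

ii) $d=m$. Here $\gamma_{c},\beta^{\pm}\in\Psi$ and
$\gamma^{\pm},\beta_{c+1}\notin\Psi$. The relation $\rho_{c}$ eliminates
$x^{-}$, and $x^{+}$ is one more free generator.

iii) $m\leq1$ and $b_{q}\geq d$. Here $|\Lambda|=t-1$, and $\rho^{-}$ eliminates
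$x^{-}$. If $m=1$, then $\gamma_{c}\notin\Psi$ and $\rho^{+}$ eliminates
$x^{+}$. If $m=0$, then $\gamma^{+}\notin\Psi$, and either $b_{q}=d$ and
$\rho_{c}$ eliminates $x^{+}$, or $b_{q}>d$ and
$\gamma_{c},\beta^{+}\notin\Psi$. We are left with $z$ and the $x_{a}$,
$a\in\Lambda$, so $Q^{d}=\Z^{t-\eta}$.

iv) Otherwise $d>m$, $|\Lambda|=t$ and $\gamma_{c},\gamma^{\pm}\in\Psi$. The
relations give $x^{\pm}=-z$ and $x_{\ast}=\pm2z$, and we conclude as in type
$B_{n}$.\done

For the exceptional groups let $J=\{1,\cdots,n\}\setminus I$ be the set of
vertices of $P$. In type $E$ we need the following data.

\begin{center}
{\small
\begin{tabular}{l|ccccccc}
\hline\hline
$d$ & $3$ & $4$ & $5$ & $6$ & $9$ & $10$ & $15$\\ \hline
$p_{d}$ & $2$ & $3$ & $2$ & $5$ & $2$ & $3$ & $2$\\
$\Gamma_{d}$ & $D_{4}$ & $E_{6}$ & $D_{6}$ & $E_{8}$ & $E_{7}$ & $E_{8}$ & $E_{8}$\\ \hline\hline
\end{tabular}

\smallskip Table 2. Primes and subdiagrams for type $E$.}
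\end{center}

\begin{stmt}{Theorem 5.2}
For the exceptional groups $Q^{d}$ is as follows, and is zero in all cases not
mentioned. If it is infinite it has an admissible basis.

\begin{enumerate}
\item[(5.1)] For $G_{2}$: $Q^{2}=\Z_{3}$ if $I=\{2\}$, and $Q^{3}=\Z_{2}$ for
all $I$.

\item[(5.2)] For $F_{4}$:

$Q^{2}=\Z^{a_{2}(P)-1}$ if $J$ meets $\{1,2\}$, and $Q^{2}=\Z_{2}$ if
$\emptyset\neq J\subseteq\{3,4\}$;

$Q^{3}=\Z$ if $J=\{1,2\}$ or $\{1,2,4\}$, $Q^{3}=\Z\oplus\Z_{2}$ if $J=\{3,4\}$
or $\{1,3,4\}$, $Q^{3}=0$ if $J=\{1,2,3\}$, and $Q^{3}=\Z_{2}$ otherwise;

$Q^{4}=\Z$ if $J\supseteq\{2,3\}$, and $Q^{4}=\Z_{3}$ otherwise;

$Q^{6}=\Z_{2}$ if $J=\{2,3,4\}$.

\item[(5.3)] For $E_{n}$ with $a_{d}(P)=0$: $Q^{d}=\Z_{p_{d}}$ if $d$ occurs in
Table 2, and the diagram of $G$ contains $\Gamma_{d}$ while that of $P$ does
not.

\item[(5.4)] For $E_{n}$ with $a_{d}(P)>0$: $Q^{d}=\Z^{a_{d}(P)-a_{d}(G)}$,
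except that

a) if $n=6,7$ and $P$ has a component $A_{5}$ or $A_{6}$, then $Q^{6}=\Z_{3}$
when this component is $\{2,4,5,6,7\}$, and $Q^{6}=\Z_{2}$ otherwise;

b) if $n=8$ and $I=\{2\}$, then $Q^{8}=\Z_{3}$;

c) if $n=8$ and $I=\{1\}$, then $Q^{12}=\Z_{2}$.
\end{enumerate}
\end{stmt}

\head{Proof} We write a root as the string of its coefficients. For $G_{2}$ the
relations (4.1) are
\[
\rho_{10}=x_{11},\quad\rho_{01}=3x_{11},\quad\rho_{11}=2x_{21},\quad
\rho_{21}=x_{31},\quad\rho_{31}=x_{32},
\]
and (5.1) follows. For $F_{4}$ and $d\leq6$ they are
{\small
\[
\begin{array}{ll}
d=2: & \rho_{1000}=x_{1100},\ \ \rho_{0100}=x_{1100}+2x_{0110},\ \
\rho_{0010}=x_{0110}+x_{0011},\ \ \rho_{0001}=x_{0011};\\
d=3: & \rho_{1100}=2x_{1110},\ \ \rho_{0110}=x_{1110}+x_{0120}+x_{0111},\ \
\rho_{0011}=x_{0111};\\
d=4: & \rho_{1110}=x_{1120}+x_{1111},\ \ \rho_{0120}=x_{1120}+2x_{0121},\ \
\rho_{0111}=x_{1111}+x_{0121};\\
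d=5: & \rho_{1120}=x_{1220}+2x_{1121},\ \ \rho_{1111}=x_{1121},\ \
\rho_{0121}=x_{1121}+x_{0122};\\
d=6: & \rho_{1220}=2x_{1221},\ \ \rho_{1121}=x_{1221}+x_{1122},\ \
\rho_{0122}=x_{1122}.
\end{array}
\]}%
Deleting the generators and relations whose roots are supported in $J$ gives
(5.2) in these degrees. The infinite groups have the following admissible
bases: the one from Lemma 4.3 for $d=2$; $\{x_{1110}\}$ or
$\{x_{1110},x_{0111}\}$ for $d=3$; and $\{x_{1111}\}$ for $d=4$. For $d\geq7$ the
set $\Phi_{P,d-1}$ is empty, so $Q^{d}=Q^{d}(F_{4}/T)=0$ by
\cite[Corollary 6.2]{DZ2}.

Now let $G=E_{n}$. By the same corollary, $Q^{d}(E_{n}/T)$ is $\Z_{p_{d}}$ if
$d$ occurs in Table 2 and $E_{n}$ contains $\Gamma_{d}$, and is zero otherwise.
By Theorem 5.1 this rule is also valid in type $A$ and for
$D_{4},\cdots,D_{7}$. It therefore holds for $P/T$, since $P$ has at most one
component not of type $A$. Lemma 4.4 gives (5.3).

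For (5.4) we use Table 3. The roots of each height are numbered
$1,2,\cdots$ from left to right. The digits in the subscript of a root are the
numbers of the roots it covers. The tables for $E_{7}$ and $E_{6}$ consist of
the entries ending in $0$ and in $00$, respectively.

\begin{center}
{\footnotesize\setlength{\tabcolsep}{3pt}
\begin{tabular}{r|lllllll}
\hline\hline
ht & 1 & 2 & 3 & 4 & 5 & 6 & 7\\ \hline
3 & $10110000$ & $01110000$ & $00111000$ & $01011000$ & $00011100$ & $00001110$ & $00000111$\\
4 & $11110000_{12}$ & $10111000_{13}$ & $01111000_{234}$ & $00111100_{35}$ & $01011100_{45}$ & $00011110_{56}$ & $00001111_{67}$\\
5 & $01121000_{3}$ & $11111000_{123}$ & $10111100_{24}$ & $01111100_{345}$ & $00111110_{46}$ & $01011110_{56}$ & $00011111_{67}$\\
6 & $11121000_{12}$ & $01121100_{14}$ & $11111100_{234}$ & $10111110_{35}$ & $01111110_{456}$ & $00111111_{57}$ & $01011111_{67}$\\
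7 & $11221000_{1}$ & $11121100_{123}$ & $01122100_{2}$ & $11111110_{345}$ & $01121110_{25}$ & $10111111_{46}$ & $01111111_{567}$\\
8 & $11221100_{12}$ & $11122100_{23}$ & $11121110_{245}$ & $01122110_{35}$ & $11111111_{467}$ & $01121111_{57}$ & \\
9 & $11222100_{12}$ & $11221110_{13}$ & $11122110_{234}$ & $01122210_{4}$ & $11121111_{356}$ & $01122111_{46}$ & \\
10 & $11232100_{1}$ & $11222110_{123}$ & $11122210_{34}$ & $11221111_{25}$ & $11122111_{356}$ & $01122211_{46}$ & \\
11 & $12232100_{1}$ & $11232110_{12}$ & $11222210_{23}$ & $11222111_{245}$ & $11122211_{356}$ & $01122221_{6}$ & \\
12 & $12232110_{12}$ & $11232210_{23}$ & $11232111_{24}$ & $11222211_{345}$ & $11122221_{56}$ & & \\
13 & $12232210_{12}$ & $11233210_{2}$ & $12232111_{13}$ & $11232211_{234}$ & $11222221_{45}$ & & \\
14 & $12233210_{12}$ & $12232211_{134}$ & $11233211_{24}$ & $11232221_{45}$ & & & \\ \hline
17 & $22343210$ & $12343211$ & $12243221$ & $12233321$ & & & \\
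18 & $22343211_{12}$ & $12343221_{23}$ & $12243321_{34}$ & & & & \\ \hline\hline
\end{tabular}}

\smallskip{\small Table 3. Roots of $E_{8}$ and their covering relations.}
\end{center}

The components of $P$ are among $A_{1},\cdots,A_{7}$, $D_{4},\cdots,D_{7}$,
$E_{6}$, $E_{7}$. From their degrees one sees that if $a_{d}(P)>0$, then either
we are in one of the cases a), b), c), or $P$ contains the subdiagram shown in
one of the rows below. In each row $\Phi_{P,d-1}$ propagates. The numbers refer
to roots of height $d-1$, and those not belonging to $E_{n}$ are to be skipped.

\begin{center}
{\small
\begin{tabular}{l|l|l|l}
\hline\hline
$d$ & $P$ contains & $\Phi_{P,d-1}$ contains & propagation\\ \hline
$2$ & $A_{1}$ & a vertex & through adjacent vertices of the diagram\\
$3$ & $A_{2}$ & an edge & through adjacent edges of the diagram\\
$4$ & $A_{3}$ & some root & along the pairs $12,13,35,45,56,67$\\
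$5$ & $A_{4}$ & a root other than $3$ & $3$, then along $12,24,45,46,67$\\
$6$ & $D_{4}$ & $1$ & $2,4,3,5,6,7$\\
$6$ & $A_{5}$ ($n=8$) & one of $3,5,6,7$ & along $35,57,67$, then $4,1,2$\\
$7$ & $A_{6}$ & (nothing needed) & $1,2,3,5,4,6,7$\\
$8$ & $D_{5}$ & $1$ or $3$ & along $12,23$, then $5,4,7,6$\\
$9$ & $E_{6}$ & $1$ and $2$ & $3,4,6,5$\\
$10$ & $D_{6}$ & $4$ & $1,3,2,5,6$\\
$12$ & $E_{6}$ & $1$ & $2,3,4,5,6$\\
$14$ & $E_{7}$ & $1$ and $2$ & $4,3,5$\\
$18$ & $E_{7}$ & $1$ & $2,3,4$\\ \hline\hline
\end{tabular}}
\end{center}

So Lemma 4.3 applies. The rank is zero for $d=8,12,14,18$. In the other degrees
the unused roots of $\Psi_{d}$ are admissible, for the following reasons.

For $d\leq5$ the only root with a coefficient $2$ is $01121000$. It covers just
one root, which has the same support. So if it lies in $\Psi$ we may use it in
the first step. For $d=6,7$ we treat $11221000$ in the same way. Apart from this
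root, a coefficient $2$ occurs only at the vertex $4$ when $d=6$, and only at
the vertices $4,5$ when $d=7$; these vertices lie in $J$. For $d=9$ we have
$I\subseteq\{7,8\}$, and for $d=10$ we have $I\subseteq\{1,8\}$. The
coefficients at those vertices are at most $1$.

It remains to treat a), b) and c). We index generators and relations by their
numbers in Table 3.

a) For $E_{7}$ the relations $\rho_{1},\cdots,\rho_{6}$ are
\[
x_{1}+x_{2},\quad x_{1}+x_{3},\quad x_{3}+x_{4},\quad x_{2}+x_{3}+x_{5},\quad
x_{4}+x_{5},\quad x_{5}.
\]
For the components $\{1,3,4,5,6\}$, $\{3,4,5,6,7\}$ and $\{2,4,5,6,7\}$ one
deletes $\rho_{3}$, $\rho_{5}$ and $\rho_{6}$ respectively, and obtains
$\Z_{2}$, $\Z_{2}$ and $\Z_{3}$. For $A_{6}$ one deletes
$\rho_{3},\rho_{5},x_{4}$ and obtains $\Z_{2}$. For $E_{6}$ the relations are
$x_{1}+x_{2}$, $x_{1}+x_{3}$, $x_{2}+x_{3}$, which give $\Z_{2}$.

b) After deleting $\rho_{6}$ the relations are
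\[
x_{1},\quad x_{1}+x_{2}+x_{3},\quad x_{2}+x_{4},\quad x_{3}+x_{5},\quad
x_{3}+x_{4}+x_{6},\quad x_{5}+x_{6}.
\]
They leave the generator $x_{3}$ and the relation $3x_{3}=0$.

c) After deleting $\rho_{6}$ the relations are $x_{1}$, $x_{1}+x_{2}+x_{3}$,
$x_{2}+x_{4}$, $x_{3}+x_{4}$, $x_{4}+x_{5}$. They leave the generator $x_{4}$ and
the relation $2x_{4}=0$.\done

\section{Proof of Theorem 1.3}

\begin{stmt}{Lemma 6.1}
Let $y_{1},\cdots,y_{k}$ be homogeneous elements of positive degree that
generate $H^{\ast}(G/P)$, and let $k_{d}$ of them have degree $d$. Then the
ideal of relations is generated by $k$ homogeneous polynomials, of which
$k_{d}+|\Psi_{d-1}|-|\Psi_{d}|$ have degree $d$.
\end{stmt}

\head{Proof} Choose homogeneous polynomials with $y_{j}=Y_{j}(x)$ and
$x_{\beta}=X_{\beta}(y)$ in $H^{\ast}(G/P)$. By Theorem 1.2 the kernel
$\mathcal{J}$ of $\Z[x,y]\rightarrow H^{\ast}(G/P)$ is generated by the
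$r_{\beta}$ and the $y_{j}-Y_{j}(x)$. Of these, $|\Psi_{d-1}|+k_{d}$ have degree
$d$.

Take the $y_{j}$ and the $x_{\beta}^{\prime}=x_{\beta}-X_{\beta}(y)$ as
variables. Assign to a polynomial of degree $d$ the vector of its coefficients
of the $x_{\beta}^{\prime}$, $\beta\in\Psi_{d}$. This vector is zero for
decomposable polynomials. Since $x_{\beta}^{\prime}\in\mathcal{J}$, the vectors
of our generators of degree $d$ span $\Z^{\Psi_{d}}$. After a unimodular change
these generators therefore consist of elements
\[
x_{\beta}^{\prime\prime}=x_{\beta}^{\prime}+(\text{a polynomial in the }y_{j}
\text{ and in the }x_{\gamma}^{\prime}\text{ of lower degree}),\qquad\beta\in\Psi_{d},
\]
and $k_{d}+|\Psi_{d-1}|-|\Psi_{d}|$ further ones. The $y_{j}$ and the
$x_{\beta}^{\prime\prime}$ are again a system of variables. Setting all
$x_{\beta}^{\prime\prime}=0$ proves the lemma.\done

\head{Proof of Theorem 1.3} Fix $d\geq2$. By Theorems 5.1 and 5.2 the group
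$Q^{d}$ is zero, or has prime order, or has an admissible basis. If it has
prime order, it is generated by any Schubert class with nonzero image.

If it has an admissible basis, replace each basis element $x_{\beta}$ by the
Schubert class of which it is a multiple (Lemma 4.2). These classes still
generate $Q^{d}$. If $Q^{d}=\Z^{r}$ they form a basis. If
$Q^{d}=\Z^{r}\oplus\Z_{p}$, the class replacing the torsion generator is a
nonzero torsion element, and the other $r$ classes form a basis modulo torsion.

Together with the Schubert classes of degree $1$ we obtain ring generators
$y_{1},\cdots,y_{k}$ that satisfy i). Lemma 6.1 and (3.1) give (1.3) and ii).
The linear parts of the relations of degree $d$ span the kernel of
$\Z^{k_{d}}\rightarrow Q^{d}$, which is $0$ or $\Z\cdot py_{j}$. A unimodular
change of these relations gives iii).

Consider any presentation by $k^{\prime}$ homogeneous generators and
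$m^{\prime}$ relations. Its generators of degree $d$ span $Q^{d}$, and this
group cannot be generated by fewer than $k_{d}$ elements. Hence
$k^{\prime}\geq k$. Since $H^{\ast}(G/P;\mathbb{Q})$ has Krull dimension zero,
$m^{\prime}\geq k^{\prime}$. Thus (1.3) is a Schubert presentation.

Finally, the equivariant Schubert classes lifting the $y_{j}$ generate
$H_{T}^{\ast}(G/P)$ over $S$. Each $g_{j}$ can be corrected by a homogeneous
element of $\langle\omega_{1},\cdots,\omega_{n}\rangle S[y]$ so that it vanishes
on them. The corrected relations suffice, by the argument that ends the proof
of Theorem 1.2.\done

The degrees of the generators and relations of any $H^{\ast}(G/P)$ can now be
read from the Dynkin diagram. Here is the result for the largest group.

\begin{stmt}{Corollary 6.2}
The Schubert presentations of the eight Grassmannians $E_{8}/P_{\{i\}}$ have the
following degrees. A subscript $p$ marks a generator of order $p$ in $Q^{d}$.
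\end{stmt}

\begin{center}
{\small
\begin{tabular}{l|l|l}
\hline\hline
$i$ & generators & relations\\ \hline
$1$ & $1,4,6,7,9_{2},10,12_{2},15_{2}$ & $9,12,14,15,18,20,24,30$\\
$2$ & $1,3,4,5,6,7,8_{3},9_{2},10_{3},15_{2}$ & $8,9,10,12,14,15,18,20,24,30$\\
$3$ & $1,2,3,4,5,6,7,9_{2},10_{3},15_{2}$ & $8,9,10,12,14,15,18,20,24,30$\\
$4$ & $1,2,2,3,3,4,5,6_{5},9_{2},10_{3},15_{2}$ & $6,8,9,10,12,14,15,18,20,24,30$\\
$5$ & $1,2,3,3,4,4,5,6_{5},9_{2},10_{3},15_{2}$ & $6,8,9,10,12,14,15,18,20,24,30$\\
$6$ & $1,2,3,4,5,6,9_{2},10_{3},15_{2}$ & $9,10,12,14,15,18,20,24,30$\\
$7$ & $1,2,5,6,9,10_{3},15_{2}$ & $10,14,15,18,20,24,30$\\
$8$ & $1,6,10,15_{2}$ & $15,20,24,30$\\ \hline\hline
\end{tabular}}
\end{center}

\noindent The rows $i=2$ and $i=8$ agree with the computations in
\cite[(3.8)]{DZ2} and \cite{N1}.

\begin{stmt}{Corollary 6.3}
Let $G$ be any compact connected Lie group. Then $H^{\ast}(G/P)$ has a minimal
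homogeneous presentation with equally many generators and relations. It has a
Schubert presentation if and only if, for each $d$, the torsion of $Q^{d}(G/P)$
involves at most one prime.
\end{stmt}

\head{Proof} Write $G/P$ as a product of flag manifolds of simple groups. By the
K\"{u}nneth formula Theorem 1.2, and hence Lemma 6.1, hold for $G/P$. With the
Krull dimension bound above, this proves the first assertion. It also shows that
any homogeneous generating set of least size gives a minimal presentation.

The group $Q^{d}(G/P)=\Z^{r}\oplus\bigoplus_{p}(\Z_{p})^{n_{p}}$ is the direct
sum of the groups of the factors. The least size of a generating set is
$r+\max n_{p}$. A Schubert class is a product of Schubert classes of the
factors, so its image lies in the summand of a single factor. By Theorem 1.3 the
least size of a generating set of Schubert classes is therefore $r+\sum n_{p}$.
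\done

For example, $Sp(2)/U(2)\times G_{2}/P_{\{2\}}$ has $Q^{1}=\Z^{2}$,
$Q^{2}=\Z_{2}\oplus\Z_{3}$ and $Q^{3}=\Z_{2}$, and no other indecomposables. Its
cohomology is generated by four homogeneous classes, but not by four Schubert
classes.

We end with two applications to $G/T$. Let $w_{0}$ be the longest element of
$W$, and let $G^{c}=\mathbf{G}(\mathbb{C})$.

\begin{stmt}{Corollary 6.4}
i) Let $P=T$, and let $w^{-1}w_{0}=\sigma_{j_{1}}\cdots\sigma_{j_{l}}$ be a
reduced word. Then, with a sign independent of $w$,
\[
s_{w}=\pm(D_{j_{1}}\cdots D_{j_{l}}\Delta)\mid_{\omega_{1}=\cdots=\omega_{n}=0}.
\]

ii) The Chow ring of $G^{c}$ is the coordinate ring of the scheme theoretic
centralizer of $e$ in the group scheme $U$ over $\Z$.
\end{stmt}

\head{Proof} By Lemma 3.2, $\overline{\psi}(\Delta)=\pm s_{w_{0}}$. Part i)
follows from $\psi D_{i}=\partial_{i}\psi$ and Theorem 2.1. For ii),
Grothendieck's theorem \cite{Gr} identifies the Chow ring with the quotient of
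$H^{\ast}(G/T)$ by the ideal generated by $H^{2}(G/T)$. By Theorem 1.2 this
quotient is $\Z[U]/\langle\zeta_{i},r_{\beta}\rangle$. It remains to note that
\[
\Ad(u)^{-1}e-e=\sum_{i}\zeta_{i}h_{i}+\sum_{\beta\in\Phi^{+}}r_{\beta}f_{\beta}.
\]
\done

\head{Remark 6.5} The polynomials $g_{j}$ in (1.3) are not expanded here. They
are obtained from (1.1) by the elimination in Lemma 6.1, with (2.1) and (2.5)
giving the Schubert expansion of any polynomial in the $x_{\beta}$. For $P=T$,
\cite{DZ2} provides expanded relations and a finer normal form. The only results
of that paper used in our proofs are the groups $Q^{d}(F_{4}/T)$ and
$Q^{d}(E_{n}/T)$ in Theorem 5.2. Theorem 1.2 is independent of it.\done

\head{Remark 6.6} Integral presentations for particular flag manifolds or
families were found by Borel \cite{B}, Toda--Watanabe \cite{TW}, Nakagawa
\cite{N1,N2}, Buch--Kresch--Tamvakis \cite{BKT} and Duan--Zhao \cite{DZ1,DZ2},
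among others. Ka\v{c} \cite{K} studied $H^{\ast}(G/T;\mathbb{F}_{p})$ and the Chow
ring of $G^{c}$ modulo $p$. For $P=T$ the matrices (4.1) are those of
$\operatorname{ad}e$ between consecutive heights. Their elementary divisors were
computed by Springer \cite{Sp}, and Lemma 4.1 explains why they coincide with
the primes attached to the generators in \cite{DZ2}. An integral theorem in the
same spirit as Theorem 1.2, for the homology of $\Omega G$ and a regular
centralizer in the Langlands dual group, is due to Yun and Zhu \cite{YZ}.\done

\end{document}
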